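\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ue}{U}\DeclareMathOperator{\Ze}{Z}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\IC}{IC}
\newcommand{\hSym}{\widehat{\operatorname{Sym}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}

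\begin{document}
\title{Self-extensions of Harish-Chandra modules and parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be the group of real points of a connected reductive algebraic group, and let $V$ be an irreducible Harish-Chandra module of $G$. The Harish-Chandra modules all of whose composition factors are isomorphic to $V$ can be identified with the finite-dimensional modules over a complete local algebra $R_V$. The problem of describing this category goes back to Gelfand and was studied by Delorme.

We solve the problem for every $V$ with regular infinitesimal character. In this case $R_V$ is a ring of formal power series, the number of variables can be read off from the character formula of $V$, and all iterated self-extensions of $V$ are parabolically induced from one Levi subgroup. In particular, if $G$ is semisimple, then $\Ext^1(V,V)\ne0$ exactly when $V$ is induced from a proper parabolic subgroup. For an arbitrary infinitesimal character we show that the spectrum of the largest commutative quotient of $R_V$ is a finite union of induced families. An example for $\mathrm{Sp}(4,\CC)$ shows that this spectrum can be singular.
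\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be the group of real points of a connected reductive algebraic group, and let $V$ be an irreducible Harish-Chandra module of $G$. Write $\cC_V$ for the category of Harish-Chandra modules all of whose composition factors are isomorphic to $V$. It is equivalent to the category of finite-dimensional modules over a complete local algebra $R_V$, whose tangent space is $\Ext^1(V,V)$. For an irreducible principal series of the Lorentz group, I.~Gelfand and V.~Ponomarev~\cite{GP} found that an object of $\cC_V$ amounts to one nilpotent operator, so that $R_V=\CC[[x]]$. Gelfand~\cite{Ge} proposed to look for such descriptions for other groups. The categories $\cC_V$ were then studied by P.~Delorme~\cite{De}, who related them to modules over commutative algebras through generalized principal series. His paper is the closest earlier work, and we claim no novelty for the commutativity of $R_V$ or for the case of an irreducible generalized principal series. Self-extensions in neighbouring categories are studied in~\cite{GK} (highest weight modules) and in~\cite{Ch} ($p$-adic groups).

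A standard module can always be deformed by moving its continuous parameter. Its Langlands quotient survives only part of this deformation, and the problem is to find that part together with its infinitesimal structure. There is one evident source of deformations: if $V$ is induced from a representation of a Levi subgroup $L$, then one can twist that representation by characters of $L$. To our knowledge, it was not known for a general Langlands quotient whether there are other self-extensions, or whether self-extensions can be obstructed.

We prove that neither happens when the infinitesimal character is regular, and we compute $R_V$, see Theorems~\ref{Treg} and~\ref{Tind}. No integrality or unitarity is assumed. As a by-product, such a module $V$ is induced from a non-induced representation in a unique way. For singular infinitesimal character our result is weaker. We find the irreducible components and the dimension of the commutative deformation space of $V$ (Theorem~\ref{Tall}), but we do not determine its nilpotents. Both smoothness and uniqueness of the inducing data can fail in this case (Proposition~\ref{Pex}).

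Section~\ref{Smain} contains the statements. In Section~\ref{Sring} we construct $R_V$, and in Section~\ref{Sind} we collect what we need about parabolic induction. Section~\ref{Sgeom} deals with sheaves on the base affine space. Sections~\ref{Sreg},~\ref{Sall} and~\ref{Suniq} contain the proofs of the three theorems. The example is worked out in the Appendix.

\section{Notation and the main results}\label{Smain}
Let $G_\CC$ be the complex group of which $G$ is a real form, $\fg$ its Lie algebra, and $\Ze(\fg)$ the center of $\Ue(\fg)$. Fix a Cartan involution $\theta$ and put $K:=G_\CC^\theta$, $\mathfrak k:=\operatorname{Lie}K$. A {\it Harish-Chandra module} is a $(\fg,K)$-module of finite length. Extensions are taken among all such modules, so $\Ze(\fg)$ need not act semisimply.

We write $R_V^{ab}$ for the quotient of $R_V$ by the closed ideal generated by commutators. For a finite-dimensional space $\mathfrak v$, let $\hSym(\mathfrak v)$ be the completion of $\Sym(\mathfrak v)$ at the ideal generated by $\mathfrak v$. All modules over $R_V$ and $\hSym(\mathfrak v)$ are assumed to be finite-dimensional.

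Let $P$ be a parabolic subgroup of $G$, with $\theta$-stable Levi subgroup $L=M_LA_L$. We write $\fa_L$ for the complexified Lie algebra of $A_L$ and $\Ind_P$ for normalized induction. An element $\xi\in\fa_L^*$ defines a character $e^\xi$ of $L$, and an $\hSym(\fa_L)$-module defines a unipotent representation of $L$. Both are trivial on $M_L$.

\begin{definition}An {\it inducing datum} of $V$ is a pair $(P,\sigma)$, where $\sigma$ is a Harish-Chandra module of $L$ and $V\cong\Ind_P\sigma$. The case $P=G$ is allowed, and $\sigma$ is necessarily irreducible. Let $d(V)$ be the maximum of $\dim\fa_L$ over all inducing data. We call $V$ {\it non-induced} if $P=G$ for every inducing datum.\end{definition}

Let $\cB$ be the flag variety of $\fg$, $H$ the abstract Cartan torus, and $\fh:=\operatorname{Lie}H$. For a $K$-orbit $O\subset\cB$, the stabilizer in $K$ of a point of $O$ lies in a Borel subgroup and hence maps to $H$. We denote its image by $H_O$ and put $\ft_O:=\operatorname{Lie}H_O$.

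Suppose that the infinitesimal character of $V$ is regular, and represent it by a dominant weight. Beilinson--Bernstein localization attaches a $K$-orbit to every standard module with this infinitesimal character. Expand $[V]$ in the basis of standard modules of the Grothendieck group, and let $\Sigma(V)$ be the set of orbits attached to the terms with nonzero coefficients. Put
$$\ft_V:=\sum_{O\in\Sigma(V)}\ft_O\subset\fh,\hspace{20pt}n(V):=\dim\fh-\dim\ft_V.$$

\begin{theorem}\label{Treg}Assume that the infinitesimal character of $V$ is regular. Then
$$R_V\cong\hSym(\fh/\ft_V)\cong\CC[[x_1,\dots,x_{n(V)}]].$$
Thus $\cC_V$ is equivalent to the category of finite-dimensional spaces with $n(V)$ commuting nilpotent operators, and $\dim\Ext^1(V,V)=n(V)$.\end{theorem}

An inducing datum $(P,\sigma)$ of $V$ gives a functor $N\mapsto\Ind_P(\sigma\otimes N)$ from $\hSym(\fa_L)$-modules to $\cC_V$. We will see in Section~\ref{Sind} that it comes from a finite local homomorphism
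$$\hat\varphi_{P,\sigma}:R_V\to\hSym(\fa_L).$$

\begin{theorem}\label{Tall}Let $V$ be an arbitrary irreducible Harish-Chandra module. Then

a) $\Spec R_V^{ab}$ is the union of the images of $\Spec\hSym(\fa_L)$ for finitely many inducing data $(P,\sigma)$ of $V$,

b) the Krull dimension of $R_V^{ab}$ equals $d(V)$.\end{theorem}

Together these theorems give a second description of $\cC_V$.

\begin{theorem}\label{Tind}Assume that the infinitesimal character of $V$ is regular, and let $(P,\sigma)$ be an inducing datum with $\dim\fa_L=d(V)$.

a) We have $d(V)=n(V)$, and $N\mapsto\Ind_P(\sigma\otimes N)$ is an equivalence between $\hSym(\fa_L)$-modules and $\cC_V$.

b) Every inducing datum of $V$ is conjugate to a datum $(P',\sigma')$ such that $L'\supset L$ and $\sigma'$ is parabolically induced from $\sigma$. Hence, up to conjugacy, $(L,\sigma)$ is the only pair which induces $V$ and in which $\sigma$ is non-induced.

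c) If $\fa_G=0$, then $\Ext^1(V,V)=0$ if and only if $V$ is non-induced.\end{theorem}

The regularity assumption cannot be removed from Theorem~\ref{Treg} or from Theorem~\ref{Tind}a),~b).

\begin{proposition}\label{Pex}The group $G=\mathrm{Sp}(4,\CC)$ has an irreducible Harish-Chandra module $V$ such that

a) $V$ is induced from a finite-dimensional representation of each of the two non-conjugate maximal Levi subgroups,

b) $\dim R_V^{ab}=1$ and $\dim\Ext^1(V,V)\ge2$, so $R_V$ is not a ring of formal power series.\end{proposition}

\begin{remark}The set $\Sigma(V)$ records which Kazhdan--Lusztig--Vogan polynomials attached to $V$ are nonzero. So for regular infinitesimal character one can compute $R_V$, and decide whether $V$ is induced, by a finite algorithm.\end{remark}

\begin{remark}Let $G$ be a complex semisimple group, and let $V$ have the infinitesimal character of the trivial representation. Then $V$ and the orbit attached to it are indexed by an element $w$ of the Weyl group, $\Sigma(V)=\{y\mid y\le w\}$, and $\ft_y$ is the graph of $y$. Hence $n(V)$ is the number of simple reflections which do not occur in a reduced expression of $w$.\end{remark}

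\section{The algebra $R_V$}\label{Sring}
\subsection{Multiplicity spaces}For an irreducible representation $E$ of $K$ and a $(\fg,K)$-module $M$, put $M^E:=\Hom_K(E,M)$. This exact functor is represented by the projective module $\Ue(\fg)\otimes_{\Ue(\mathfrak k)}E$. Let $\cA(E,F)$ be the space of natural transformations $M^E\to M^F$. By projectivity, the submodule $M'$ generated by a subspace $W\subset M^E$ satisfies
\begin{equation}\label{Egen}(M')^F=\cA(E,F)W.\end{equation}

Put $m_F:=\dim V^F$. Lowest $K$-types have multiplicity one~\cite[Chapter~6]{V1}, so we can fix $E$ with $m_E=1$. Put $\cA:=\cA(E,E)$. We use two results of Harish-Chandra, see~\cite{LM} and~\cite[Chapter~3]{Wa}:

$\bullet$ $\cA$ is a finitely generated $\Ze(\fg)$-module,

$\bullet$ $M\mapsto M^E$ is a bijection from irreducible Harish-Chandra modules containing $E$ to simple $\cA$-modules.\\
Let $X$ be the spectrum of the largest commutative quotient of $\cA$. Its closed points $y:\cA\to\CC$ correspond to the irreducible modules $V_y$ which contain $E$ exactly once. Let $v$ be the point with $V_v=V$, and put $\fm:=\ker v$.

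\begin{lemma}\label{Lff}The functor $M\mapsto M^E$ from $\cC_V$ to $\cA$-modules is exact and fully faithful. Its essential image is closed under direct sums and subquotients.\end{lemma}
\begin{proof}For $M\in\cC_V$ the dimension of $M^E$ is the length of $M$. Hence the functor is faithful and reflects isomorphisms. By~(\ref{Egen}), every $\cA$-submodule of $M^E$ comes from a submodule of $M$, which gives the last assertion. In particular, the graph of an $\cA$-linear map $M_1^E\to M_2^E$ comes from a submodule of $M_1\oplus M_2$. This submodule projects isomorphically onto $M_1$, so it is the graph of a morphism.\end{proof}

The algebra $\cA/\fm^k$ is finite-dimensional. By Lemma~\ref{Lff} there is therefore a smallest two-sided ideal $J_k\supset\fm^k$ such that $\cA/J_k$ lies in the essential image, and $J_k=J_{k+1}+\fm^k$. We set
$$R_V:=\varprojlim\cA/J_k.$$
If $N$ lies in the essential image, then so does $\cA/\Ann N$, since it embeds into a sum of copies of $N$. Hence the essential image consists exactly of the finite-dimensional modules killed by some $J_k$. This identifies $\cC_V$ with the category of $R_V$-modules.

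\subsection{Equations}The next lemma holds for every closed point $y\in X$ and every $K$-type $F$.
\begin{lemma}\label{Lrank}The dimension of $V_y^F$ is the rank of the pairing $\cA(F,E)\times\cA(E,F)\to\CC$, $(b,a)\mapsto y(ba)$.\end{lemma}
\begin{proof}Every nonzero element of $V_y^E$ or of $V_y^F$ generates $V_y$. By~(\ref{Egen}), the space $V_y^F$ equals $\cA(E,F)V_y^E$, and none of its nonzero elements is killed by $\cA(F,E)$.\end{proof}

Let $Y\subset X$ be the closed subscheme defined by the determinants
\begin{equation}\label{Edet}\det(b_ia_j)_{0\le i,j\le m_F},\hspace{15pt}a_j\in\cA(E,F),\ b_i\in\cA(F,E),\end{equation}
where $F$ runs over all $K$-types. Its closed points are the $y$ such that $\dim V_y^F\le m_F$ for all $F$.

\begin{lemma}\label{LY}The ring $R_V^{ab}$ is a quotient of the completed local ring $\hat{\mathcal O}_{Y,v}$.\end{lemma}
\begin{proof}We have to show that the determinants~(\ref{Edet}) vanish in every nonzero finite-dimensional quotient $B$ of $R_V^{ab}$. Take $M\in\cC_V$ with $M^E=B$. By Lemma~\ref{Lff}, $B$ acts on $M$ by endomorphisms, and the quotient of $M$ by the maximal ideal of $B$ is $V$. By Nakayama's lemma, $M^F$ has generators $u_1,\dots,u_{m_F}$ over $B$. The maps $a_j:B\to M^F$ and $b_i:M^F\to B$ are $B$-linear by naturality. Write $a_j(1)=\sum_kc_{kj}u_k$. Then the image of $b_ia_j$ in $B$ is $\sum_kb_i(u_k)c_{kj}$. So the matrix in~(\ref{Edet}) factors through $B^{m_F}$, and its determinant is zero.\end{proof}

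\section{Families of induced modules}\label{Sind}
Parabolic induction is exact, faithful and transitive. We also use the following known facts.

(I1) The composition factors of $\Ind_P\sigma$, with their multiplicities, depend only on $(L,\sigma)$. This follows from the formula for an induced character.

(I2) Every irreducible Harish-Chandra module is a subquotient of a module induced from an irreducible representation of a minimal Levi subgroup~\cite[Chapter~3]{Wa}.

(I3) For every irreducible $\sigma$ there is a countable set $C_\sigma\subset\CC$ such that $\Ind_P(\sigma\otimes e^\xi)$ is irreducible whenever $(\xi,\alpha)\notin C_\sigma$ for all roots $\alpha$ of $\fa_L$ in $\fg$. Here $(\cdot,\cdot)$ is an invariant form. See~\cite{SV}, and~\cite{Re} for arbitrary $\sigma$.

\begin{lemma}\label{Lcount}There is a countable set $\mathcal S$ of pairs $(P,\sigma)$ such that every irreducible Harish-Chandra module is isomorphic to $\Ind_P(\sigma\otimes e^\xi)$ for some $(P,\sigma)\in\mathcal S$ and $\xi\in\fa_L^*$.\end{lemma}
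\begin{proof}Begin with the pairs in which $P$ is a fixed minimal parabolic subgroup and $\sigma$ is irreducible and trivial on $A_L$. Suppose that $(P,\sigma)$ has been included. Each hyperplane $(\xi,\alpha)=c$ with $c\in C_\sigma$ has the form $\xi_0+\fa_{L'}^*$, where $L'\supsetneq L$ is the centralizer of $\ker\alpha$. For each such hyperplane choose $\xi_0$ and a parabolic subgroup $P'$ with Levi subgroup $L'$. Include the pairs $(P',\sigma')$ for all composition factors $\sigma'$ of $\Ind^{L'}_{P\cap L'}(\sigma\otimes e^{\xi_0})$. Iterating, we obtain a countable set $\mathcal S$.

Let $M$ be irreducible. By (I2) it is a subquotient of some $\Ind_P(\sigma\otimes e^\xi)$ with $(P,\sigma)\in\mathcal S$. Choose such a pair with $\dim\fa_L$ minimal. If the induced module were reducible, then $\xi$ would lie on one of the above hyperplanes by (I3). By (I1) and transitivity, $M$ would be a subquotient of some $\Ind_{P'}(\sigma'\otimes e^{\xi-\xi_0})$, contrary to minimality.\end{proof}

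Now let $\sigma$ be irreducible, and suppose that $\Ind_P\sigma$ and $V$ are isomorphic as $K$-modules. In the compact picture all modules $\Ind_P(\sigma\otimes e^\xi)$ are realized on the same $K$-module, and the action of $\fg$ is polynomial in $\xi$. The action of $\cA$ on the one-dimensional multiplicity space of $E$ gives a homomorphism and a corresponding morphism
$$\varphi_{P,\sigma}:\cA\to\Sym(\fa_L),\hspace{20pt}f_{P,\sigma}:\fa_L^*\to X.$$
The point $f_{P,\sigma}(\xi)$ corresponds to the composition factor of $\Ind_P(\sigma\otimes e^\xi)$ containing $E$. So it lies in $Y$.

If $\sigma$ has infinitesimal character $\Lambda$, then $\Ind_P(\sigma\otimes e^\xi)$ has infinitesimal character $\Lambda+\xi$. Hence $\Sym(\fa_L)$ is finite over $\varphi_{P,\sigma}(\Ze(\fg))$, and $f_{P,\sigma}$ is a finite morphism. In particular, its image is closed.

For an $\hSym(\fa_L)$-module $N$ we have $\Ind_P(\sigma\otimes N)^E=N$, with $\cA$ acting through $\varphi_{P,\sigma}$. If $(P,\sigma)$ is an inducing datum of $V$, then all modules $\Ind_P(\sigma\otimes N)$ belong to $\cC_V$. Therefore $\varphi_{P,\sigma}$ induces a finite local homomorphism $\hat\varphi_{P,\sigma}:R_V\to\hSym(\fa_L)$.

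\section{Sheaves on the base affine space}\label{Sgeom}
\subsection{Localization}Let $\tilde\cB\to\cB$ be the base affine space. It is a $G_\CC$-equivariant right $H$-torsor. For a $K$-orbit $O\subset\cB$ let $\tilde O$ be its preimage. The sets $\tilde O$ are the finitely many orbits of $K\times H$, and we call them {\it strata}.

Let $z\in\tilde O$, and let $B_z$ be the corresponding Borel subgroup. It contains a $\theta$-stable maximal torus $T$, which we identify with $H$. The group $K\cap B_z$ is a semidirect product of $T^\theta$ and a unipotent group, so $H_O=T^\theta$. The fibres of the map
$$p_O:\tilde O\to H/H_O,\hspace{20pt}kzh\mapsto hH_O,$$
are $K$-orbits with connected stabilizers. Pullback along $p_O$ identifies local systems on the torus $H/H_O$ with $K$-equivariant local systems on $\tilde O$. We regard $\pi_1(H)$ as the lattice of cocharacters in $\fh$, and $\pi_1(H/H_O)$ as a lattice in $\fh/\ft_O$.

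Let $\mathcal P$ be the category of $K$-equivariant perverse sheaves on $\tilde\cB$ which are constructible with respect to the strata. Its simple objects are the intersection complexes $\IC(Q,\chi)$, where $Q$ is a $K$-orbit and $\chi$ is a character of $\pi_1(H/H_Q)$. Each $\eta\in\pi_1(H)$ acts on the objects of $\mathcal P$ by a functorial automorphism $\mu_\eta$, the monodromy along $H$.

\begin{proposition}[{\cite[Sections~2.5 and~3]{BB}, see also~\cite{BG}}]\label{Ploc}Localization at a dominant regular weight, followed by the Riemann--Hilbert correspondence, identifies the Harish-Chandra modules with the corresponding generalized infinitesimal character with a direct summand of $\mathcal P$. This summand is obtained by prescribing the generalized eigenvalues of the operators $\mu_\eta$. Standard modules correspond to extensions by zero of irreducible equivariant local systems on strata.\end{proposition}

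\subsection{Parity}We need the following theorem from Kazhdan--Lusztig--Vogan theory.

\begin{proposition}\label{Ppar}For all $Q$, $\chi$ and $z$, the integers $k$ with $\mathcal H^k(\IC(Q,\chi))_z\ne0$ have the same parity.\end{proposition}
\begin{proof}For trivial monodromy along $H$ this is due to Lusztig and Vogan~\cite{LV,V2}. For the twisted theory see~\cite[Chapter~17]{ABV} and~\cite{DV}. The latter treats all real weights, and thus all $\chi$ of finite order.

The case of an arbitrary $\chi$ follows from this one. By~\cite[Sections~1.1 and~1.3]{BW}, the level sets of the functions $\chi\mapsto\dim\mathcal H^k(\IC(Q,\chi))_z$ are Boolean combinations of torsion translates of subtori. So the set of $\chi$ for which the assertion fails is also of this form. If it were nonempty, it would contain a character of finite order.\end{proof}

Suppose that $V$ corresponds to $\IC(Q,\chi)$. Up to sign, the coefficient of a standard module in $[V]$ is the alternating sum over $k$ of the multiplicities of its local system in $\mathcal H^k(\IC(Q,\chi))|_{\tilde O}$. By Proposition~\ref{Ppar} there is no cancellation in this sum. Therefore
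\begin{equation}\label{Esigma}\Sigma(V)=\{O\mid\IC(Q,\chi)|_{\tilde O}\ne0\}.\end{equation}

\subsection{Contracting slices}The following construction is a variant of the one in~\cite[Section~6]{MS}.

\begin{lemma}\label{Lslice}Let $z\in\tilde O$. There are a cocharacter $\eta$ of $T^\theta=H_O$ and a subvariety $S\subset\tilde\cB$ containing $z$ such that

a) $S$ is stable under the action $t*y:=\eta(t)y\eta(t)^{-1}$ of $\CC^\times$, where the left factor acts through $K$ and the right one through $H$,

b) $(S,z)$ is equivariantly isomorphic to a vector space with positive weights, with $z$ as the origin,

c) $S$ is transversal to all strata, and $S\cap\tilde O=\{z\}$.\end{lemma}
\begin{proof}Put $\mathfrak b:=\operatorname{Lie}B_z$. Let $\mathfrak u$ be the sum of the root spaces of $T$ outside $\mathfrak b$, and let $\delta$ be the sum of the corresponding coroots. Then $\eta:=\delta+\theta\delta$ is a cocharacter of $T^\theta$ with positive weights on $\mathfrak u\cap\theta\mathfrak u$. Since $\mathfrak k+\mathfrak b\supset\mathfrak b+\theta\mathfrak b$, there is an $\eta$-stable complement $\mathfrak s\subset\mathfrak u\cap\theta\mathfrak u$ to $\mathfrak k+\mathfrak b$ in $\fg$. Put $S:=\exp(\mathfrak s)z$. We have $\eta(t)z=z\eta(t)$, and a), b) follow.

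The set of points at which $S$ is transversal to the strata is open, stable under $\CC^\times$, and contains $z$. By b) it equals $S$. So $S\cap\tilde O$ is zero-dimensional and stable under $\CC^\times$, whence $S\cap\tilde O=\{z\}$.\end{proof}

\section{Proof of Theorem~\ref{Treg}}\label{Sreg}
We use Proposition~\ref{Ploc} to view $\cC_V$ as a subcategory of $\mathcal P$, with $V=\IC(Q,\chi)$. For an $\hSym(\fh/\ft_Q)$-module $N$, let $\mathcal L(N)$ be the local system on $H/H_Q$ with fibre $N$ on which $\gamma\in\pi_1(H/H_Q)$ acts by $\chi(\gamma)\exp(\gamma)$. This is an equivalence between $\hSym(\fh/\ft_Q)$-modules and local systems all of whose composition factors are $\chi$. Let $j$ be the embedding of $\tilde Q$, and put
$$\cI(N):=j_{!*}\big(p_Q^*\mathcal L(N)[\dim\tilde Q]\big).$$
The functor $\cI$ is fully faithful and preserves injections and surjections, see~\cite{BBD}. We have $\cI(\CC)=V$.

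An object of $\cC_V$ has no nonzero subobject or quotient supported on the boundary of $\tilde Q$. Hence it is isomorphic to some $\cI(N)$. Also $\ft_Q\subset\ft_V$, because $Q\in\Sigma(V)$. So the theorem amounts to the equivalence
\begin{equation}\label{Emain}\cI(N)\in\cC_V\iff\ft_VN=0.\end{equation}

\begin{lemma}\label{Lnec}a) If $O\in\Sigma(V)$ and $\eta$ is a cocharacter of $H_O$, then $\chi(\eta)=1$.

b) If $\cI(N)\in\cC_V$, then $\ft_VN=0$.\end{lemma}
\begin{proof}Let $O\in\Sigma(V)$ and $z\in\tilde O$. By Proposition~\ref{Ppar} and induction on the length, the stalks at $z$ of all objects of $\cC_V$ are concentrated in degrees of one and the same parity. So the functor $M\mapsto\mathcal H^*(M)_z$ is exact on $\cC_V$. It does not kill $V$ by~(\ref{Esigma}), and hence it is faithful.

The local systems $\mathcal H^k(M)|_{\tilde O}$ are pulled back from $H/H_O$, where the loop $\eta$ is trivial. So $\mu_\eta$ acts trivially on $\mathcal H^*(M)_z$, and by faithfulness $\mu_\eta=1$ on $M$. Take $M=\cI(N)$ and restrict to $\tilde Q$. We get $\chi(\eta)\exp(\eta)=1$ on $N$. For $N=\CC$ this is a). In general it gives $\eta N=0$, since $\eta$ acts nilpotently. The cocharacters of $H_O$ span $\ft_O$, and b) follows.\end{proof}

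\begin{proposition}\label{Pexact}The functor $\cI$ is exact on the category of $\hSym(\fh/\ft_V)$-modules.\end{proposition}
\begin{proof}In this proof all modules are $\hSym(\fh/\ft_V)$-modules. For an exact sequence $0\to N'\to N\to N''\to0$, the complex
$$0\to\cI(N')\to\cI(N)\to\cI(N'')\to0$$
is exact except possibly in the middle. Its middle homology $\mathcal D\in\mathcal P$ is supported on the boundary of $\tilde Q$.

Suppose that $\mathcal D\ne0$ for some sequence. Among all sequences and all strata $\tilde O$ in the supports of the corresponding sheaves $\mathcal D$, choose those for which $r:=\dim\tilde O$ is maximal. Let $U$ be the union of the strata of dimension greater than $r$. Then $U$ and $U\cup\tilde O$ are open, $\tilde Q\subset U$, and the functor $\cI(\cdot)|_U$ is exact. The restriction of $\mathcal D$ to $U\cup\tilde O$ is a nonzero local system on $\tilde O$ placed in degree $-r$.

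Fix $z\in\tilde O$, take $\eta$ and $S$ as in Lemma~\ref{Lslice}, and put $S^\circ:=S\setminus\{z\}$. A stratum which meets $S^\circ$ has $\tilde O$ in its boundary, so $S^\circ\subset U$.

{\it Step 1: reduction to one degree.} For any module $M$ put $C^k(M):=\mathrm H^k(S^\circ,\cI(M))$. Since $\cI(\cdot)|_U$ is exact, short exact sequences of modules give long exact sequences of these groups. By Lemma~\ref{Lslice}, $C^*(M)$ is the stalk cohomology at $z$ of the derived direct image of $\cI(M)|_U$. Deligne's formula for the intermediate extension~\cite{BBD} now gives
\begin{equation}\label{Estalk}\mathcal H^k(\cI(M))_z=\begin{cases}C^k(M)&\mbox{if }k\le-r-1,\\0&\mbox{if }k\ge-r.\end{cases}\end{equation}
We claim that
\begin{equation}\label{Esurj}C^{-r-1}(N)\to C^{-r-1}(N'')\mbox{ is surjective.}\end{equation}
Granting this, the long exact sequence can be cut after degree $-r-1$. By~(\ref{Estalk}), the Euler characteristic of $\cI(N)_z$ is then the sum of those of $\cI(N')_z$ and $\cI(N'')_z$. So the Euler characteristic of $\mathcal D_z$ is zero, a contradiction.

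If $C^{-r-1}(\CC)=0$, then $C^{-r-1}(N'')=0$ by induction on $\dim N''$, and~(\ref{Esurj}) holds. From now on we assume that $C^{-r-1}(\CC)\ne0$. By~(\ref{Estalk}),~(\ref{Esigma}) and Proposition~\ref{Ppar}, we then have $O\in\Sigma(V)$, and the stalk of $V$ at $z$ is concentrated in degrees congruent to $r+1$ modulo $2$.

{\it Step 2: equivariance.} We have $\chi(\eta)=1$ by Lemma~\ref{Lnec}a). Moreover, $\eta\in\ft_O\subset\ft_V$ kills every module $M$. So $\mathcal L(M)$ has trivial monodromy along $\eta$, and therefore it is equivariant for the action of $\CC^\times$ on $H/H_Q$ by translations by $\eta^{-1}$. The map $p_Q$ intertwines the action $*$ with this action. Hence $\cI(M)$ is a $\CC^\times$-equivariant perverse sheaf, functorially in $M$. Put
$$C^k_{eq}(M):=\mathrm H^k_{\CC^\times}(S^\circ,\cI(M)).$$
Short exact sequences of modules give long exact sequences of these groups too. Let $c$ be a generator of $\mathrm H^2_{\CC^\times}(pt)$. We have the Gysin sequence
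\begin{equation}\label{Egysin}C^{k-2}_{eq}(M)\xrightarrow{\ c\ }C^k_{eq}(M)\to C^k(M)\to C^{k-1}_{eq}(M),\end{equation}
which is natural in $M$.

{\it Step 3: $C^k_{eq}(M)=0$ for all $k\equiv r\pmod2$.} By induction on $\dim M$ it is enough to treat $M=\CC$. The argument is a familiar one for attracting fixed points, compare~\cite{BL,BM}. Put $\mathcal F:=V|_S$, and let $i$ be the embedding of $z$ into $S$. Since $S$ contracts to $z$, we have $\mathrm H^*_{\CC^\times}(S,\mathcal F)=\mathrm H^*_{\CC^\times}(i^*\mathcal F)$. So there is an exact sequence of $\CC[c]$-modules
\begin{equation}\label{Eloc}\mathrm H^*_{\CC^\times}(i^*\mathcal F)\to C^*_{eq}(\CC)\xrightarrow{\ \partial\ }\mathrm H^{*+1}_{\CC^\times}(i^!\mathcal F).\end{equation}

Consider an equivariant complex on a point whose ordinary cohomology lies in degrees of one parity. The spectral sequence for its equivariant cohomology degenerates. Hence the equivariant cohomology is free over $\CC[c]$ and lies in degrees of the same parity.

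This applies to $i^*\mathcal F$, so the first term of~(\ref{Eloc}) lies in degrees congruent to $r+1$. It also applies to $i^!\mathcal F$. Indeed, by transversality $i^!\mathcal F$ is dual, up to a shift, to the stalk at $z$ of the Verdier dual $\IC(Q,\chi^{-1})$ of $V$, and Proposition~\ref{Ppar} holds for that complex. So the last term of~(\ref{Eloc}) is free.

The middle term of~(\ref{Eloc}) is a torsion module, because $\CC^\times$ acts on $S^\circ$ with finite stabilizers. Therefore $\partial=0$, and the first map in~(\ref{Eloc}) is surjective. This proves the assertion of Step 3.

{\it Step 4: proof of~(\ref{Esurj}).} The map $C^{-r-1}_{eq}(N)\to C^{-r-1}_{eq}(N'')$ is surjective, since $C^{-r}_{eq}(N')=0$. The map $C^{-r-1}_{eq}(N'')\to C^{-r-1}(N'')$ is surjective by~(\ref{Egysin}), since $C^{-r-2}_{eq}(N'')=0$. Their composition factors through $C^{-r-1}(N)$, and~(\ref{Esurj}) follows.\end{proof}

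\begin{proof}[Proof of Theorem~\ref{Treg}]One implication of~(\ref{Emain}) is Lemma~\ref{Lnec}b). Conversely, let $\ft_VN=0$. By Proposition~\ref{Pexact}, a composition series of $N$ gives a filtration of $\cI(N)$ with all quotients isomorphic to $V$. Thus $\cI$ is an equivalence between $\hSym(\fh/\ft_V)$-modules and $\cC_V$. A complete local algebra with residue field $\CC$ is determined by its category of finite-dimensional modules, so $R_V\cong\hSym(\fh/\ft_V)$.\end{proof}

\section{Proof of Theorem~\ref{Tall}}\label{Sall}
In this section the infinitesimal character of $V$ is arbitrary.

\begin{proposition}\label{Pcomp}Every irreducible component $Y_0$ of $Y$ containing $v$ is the image of $f_{P,\sigma}$ for some pair $(P,\sigma)$ such that $\Ind_P\sigma\cong V$ as $K$-modules.\end{proposition}
\begin{proof}By Lemma~\ref{Lrank}, for each $K$-type $F$ the condition $\dim V_y^F<m_F$ defines a closed subset $Y_F\subset Y_0$. This subset is proper, as it does not contain $v$.

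Let $y\in Y_0$ be a closed point outside all $Y_F$. Then $V_y\cong V$ as $K$-modules. By Lemma~\ref{Lcount}, $V_y\cong\Ind_P(\sigma\otimes e^\xi)$ with $(P,\sigma)\in\mathcal S$. So $\Ind_P\sigma\cong V$ as $K$-modules, and $y=f_{P,\sigma}(\xi)$.

Thus the closed points of $Y_0$ are covered by the sets $Y_F$ and by the images of countably many morphisms $f_{P,\sigma}$. These images are closed irreducible subsets of $Y$. An irreducible complex variety is not a countable union of proper closed subsets. Hence one of the images contains $Y_0$, and so coincides with it.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tall}]Part a). Let $Y_0$ and $(P,\sigma)$ be as in Proposition~\ref{Pcomp}. The fibre $f_{P,\sigma}^{-1}(v)$ is finite. For $\xi$ in this fibre, $V$ is a composition factor of $\Ind_P(\sigma\otimes e^\xi)$, and the two modules have the same $K$-multiplicities. So $(P,\sigma\otimes e^\xi)$ is an inducing datum of $V$.

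The morphism $\fa_L^*\to Y_0$ is finite and surjective. Therefore $\Spec\hat{\mathcal O}_{Y_0,v}$ is covered by the spectra of the completed local rings of $\fa_L^*$ at the points of the fibre. Each of these spectra maps into $\Spec R_V^{ab}$ by means of $\hat\varphi_{P,\sigma\otimes e^\xi}$. Now let $Y_0$ vary. The resulting finitely many inducing data cover $\Spec\hat{\mathcal O}_{Y,v}$, which contains $\Spec R_V^{ab}$ by Lemma~\ref{LY}.

Part b). For every inducing datum the homomorphism $\hat\varphi_{P,\sigma}$ is finite. So the image of $\Spec\hSym(\fa_L)$ in $\Spec R_V^{ab}$ is closed and has dimension $\dim\fa_L$. It remains to apply a).\end{proof}

\section{Proof of Theorem~\ref{Tind}}\label{Suniq}
Part a). Theorems~\ref{Treg} and~\ref{Tall} give $n(V)=\dim R_V=d(V)$. Let $\Lambda$ represent the infinitesimal character of $\sigma$, and let $W$ be the Weyl group of $\fg$. As $\Lambda$ is regular for $\fg$, the map $\fh^*\to\fh^*/W$ is \'etale at $\Lambda$. Hence the image of $\Ze(\fg)$ is dense in $\hSym(\fa_L)$, and $\hat\varphi_{P,\sigma}$ is surjective. A surjection between rings of formal power series in the same number of variables is an isomorphism. This proves a).

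Part c) follows at once, since $\dim\fa_L>\dim\fa_G$ exactly when $P\ne G$.

Part b). Let $(P',\sigma')$ be another inducing datum. After conjugation, $\fa_L$ and $\fa_{L'}$ lie in the complexification $\fa$ of one maximal split abelian subspace. Identify $\fh$ with a $\theta$-stable Cartan subalgebra containing $\fa$, so that $\fa_L^*,\fa_{L'}^*\subset\fa^*\subset\fh^*$. Let $\Lambda,\Lambda'\in\fh^*$ represent the infinitesimal characters of $\sigma,\sigma'$, and take $w\in W$ with $w\Lambda'=\Lambda$.

By a), the homomorphism $\hat\varphi_{P',\sigma'}\hat\varphi_{P,\sigma}^{-1}$ defines a map $\iota$ from the formal neighbourhood of $0$ in $\fa_{L'}^*$ to that in $\fa_L^*$. It satisfies $f_{P',\sigma'}=f_{P,\sigma}\circ\iota$. Comparing infinitesimal characters, we see that $\Lambda+\iota(\xi)$ and $\Lambda+w\xi$ have the same image in $\fh^*/W$. Since the quotient map is \'etale at $\Lambda$, we get $\iota(\xi)=w\xi$. So $w\fa_{L'}^*\subset\fa_L^*$, and $f_{P',\sigma'}(\xi)=f_{P,\sigma}(w\xi)$ holds for all $\xi\in\fa_{L'}^*$, both sides being polynomial.

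An element of $W$ which maps a subspace of $\fa^*$ into $\fa^*$ agrees on that subspace with an element of the restricted Weyl group, see~\cite[Chapter~VII, \S8]{He}. So after one more conjugation we may assume that $w$ is the identity on $\fa_{L'}^*$. Then $L\subset L'$. By (I1) we may replace $P$ with a parabolic subgroup of $P'$ having Levi subgroup $L$. This changes neither $\Ind_P\sigma$ nor $f_{P,\sigma}$.

Put $\sigma'':=\Ind^{L'}_{P\cap L'}\sigma$. Then $(P',\sigma'')$ is an inducing datum of $V$, and $f_{P',\sigma'}=f_{P',\sigma''}$. By (I3) there is a real $\xi\in\fa_{L'}^*$, as deep in the positive chamber of $P'$ as we like, such that
$$\Ind_{P'}(\sigma'\otimes e^\xi)\hspace{10pt}\mbox{and}\hspace{10pt}\Ind_{P'}(\sigma''\otimes e^\xi)$$
are irreducible. They define the same point of $X$, so they are isomorphic.

Take Langlands data with respect to a minimal parabolic subgroup contained in $P'$. If $\xi$ is deep enough, the Langlands datum of $\sigma'\otimes e^\xi$ for $L'$ also satisfies the positivity condition for $G$. The irreducible module $\Ind_{P'}(\sigma'\otimes e^\xi)$ is a quotient of the corresponding standard module of $G$, and hence is its Langlands quotient. The same holds for $\sigma''$. Uniqueness in the Langlands classification~\cite[Chapter~5]{Wa} gives $\sigma'\cong\sigma''$.

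Finally, $\sigma$ is non-induced by the maximality of $\dim\fa_L$. If $\sigma'$ is non-induced too, then $\sigma'\cong\sigma''$ forces $L'=L$ and $\sigma'\cong\sigma$.\qed

\section{Appendix: An example with singular infinitesimal character}
Here we prove Proposition~\ref{Pex}. Let $G=\mathrm{Sp}(4,\CC)$, regarded as a real group, with roots $\pm e_1\pm e_2$, $\pm2e_1$, $\pm2e_2$. The principal series $X(\lambda,\lambda')$ are indexed by pairs $\lambda,\lambda'\in\CC^2$ with $\lambda-\lambda'\in\mathbb Z^2$. The discrete parameter is $\lambda-\lambda'$ and the continuous one is $\lambda+\lambda'$. We use the following facts, see~\cite{Du}.

$\bullet$ The class $[X(\lambda,\lambda')]$ depends only on the orbit of $(\lambda,\lambda')$ under the diagonal action of the Weyl group.

$\bullet$ These orbits parametrize the irreducible modules. The module attached to $(\lambda,\lambda')$ occurs once in $X(\lambda,\lambda')$.

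$\bullet$ $X(\lambda,\lambda')$ is irreducible unless $\langle\lambda,\alpha^\vee\rangle$ and $\langle\lambda',\alpha^\vee\rangle$ are both positive integers for some root $\alpha$.

$\bullet$ For such a root $\alpha$, let $P_\alpha$ be a parabolic subgroup whose Levi subgroup $L_\alpha$ has roots $\pm\alpha$. The irreducible module $F_\alpha$ of $L_\alpha$ with parameter $(\lambda,\lambda')$ is finite-dimensional, and
$$[\Ind_{P_\alpha}F_\alpha]=[X(\lambda,\lambda')]-[X(\lambda,s_\alpha\lambda')].$$

\begin{proof}[Proof of Proposition~\ref{Pex}]Put $\lambda:=(1,1)$ and $\lambda':=(1,0)$, and let $V$ be the irreducible module with parameter $(\lambda,\lambda')$.

Part a). The transposition of coordinates fixes $\lambda$. So the only other parameter with the same infinitesimal character is $(\lambda,-\lambda')$. The module $X^-:=X(\lambda,-\lambda')$ is irreducible by the above criterion. Hence $[X(\lambda,\lambda')]=[V]+m[X^-]$ for some $m\ge0$.

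The pairings of $\lambda,\lambda'$ with $\alpha^\vee$ are $1,1$ for $\alpha=2e_1$ and $2,1$ for $\alpha=e_1+e_2$. The weight $s_\alpha\lambda'$ equals $(-1,0)$ in the first case and $(0,-1)$ in the second. In both cases $(\lambda,s_\alpha\lambda')$ is conjugate to $(\lambda,-\lambda')$, and
$$[\Ind_{P_\alpha}F_\alpha]=[V]+(m-1)[X^-].$$
The Gelfand--Kirillov dimension of $\Ind_{P_\alpha}F_\alpha$ is $\dim_{\mathbb R}G/P_\alpha=6$, whereas that of $X^-$ is $8$. Therefore $m=1$, and $V\cong\Ind_{P_\alpha}F_\alpha$ for both roots. One root is long and the other is short, so the two Levi subgroups are not conjugate.

Part b). The module $V$ has Gelfand--Kirillov dimension $6$, so it is not a principal series. Hence $d(V)=1$, and $\dim R_V^{ab}=1$ by Theorem~\ref{Tall}.

Put $\xi:=(0,1)$ for $\alpha=2e_1$, and $\xi:=(1,-1)$ for $\alpha=e_1+e_2$. Twisting $F_\alpha$ by characters of $L_\alpha$ moves its parameter along the line $(\lambda+t\xi,\lambda'+t\xi)$. Reducing modulo $t^2$ and inducing, we obtain a self-extension of $V$. The two Casimir elements of $\fg=\mathfrak{sp}_4\oplus\mathfrak{sp}_4$ act on it with nilpotent parts $2t(\lambda,\xi)$ and $2t(\lambda',\xi)$. These equal $2t,0$ for the first root and $0,2t$ for the second. The nilpotent part of a central element depends linearly on the class of the extension. So the two classes in $\Ext^1(V,V)$ are linearly independent.\end{proof}

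\end{document}
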